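# An elementary proof of Mukamel's formula for the orbifold points on Weierstrass curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukamel expressed the number of orbifold points on the Weierstrass curve $W_D$ in terms of class numbers. We give a short, self-contained proof. A symmetric genus two curve carries a loop whose images under the symmetries form a basis of homology. In this basis, real multiplication is an integer quadratic relation between two elliptic periods, and $D$ is read off from a gcd. The same basis gives the distribution of the orbifold points between the spin components.

## 1. Introduction

Let $D\ge5$ with $D\equiv0,1 \pmod 4$, and let $\mathcal O_D$ be the quadratic order of discriminant $D$. Square $D$ are allowed. The *Weierstrass curve* $W_D$ of Calta and McMullen [Ca, Mc1] parametrizes pairs $(X,[\omega])$. Here $X$ has genus two, and $\omega$ is a holomorphic one-form, taken up to scale, which has a double zero and is an eigenform for real multiplication by $\mathcal O_D$. The *orbifold order* of the pair is the index of $\{\phi:\phi^*\omega=\pm\omega\}$ in $\{\phi\in\operatorname{Aut}X:\phi^*\omega\in\mathbb C\omega\}$. An *orbifold point* is a point of order greater than one.

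Let $h(-N)$ be the class number of discriminant $-N$, and put $\tilde h(-N)=2h(-N)/|\mathcal O_{-N}^\times|$.

**Theorem 1** (Mukamel [Mu, Theorem 1.1]). *For $D>8$, every orbifold point of $W_D$ has order two, and the number of such points is*

$$
e_2(W_D)=\frac12\cdot\begin{cases}
\tilde h(-4D) & D\equiv1 \pmod 4,\\
\tilde h(-D)+2\tilde h(-D/4) & D\equiv0 \pmod{16},\\
0 & D\equiv4 \pmod{16},\\
\tilde h(-D) & D\equiv8 \pmod{16},\\
\tilde h(-D)+3\tilde h(-D/4) & D\equiv12 \pmod{16}.
\end{cases}
$$

For $D\equiv1\pmod 8$, McMullen's spin invariant [Mc2] splits $W_D$ as $W_D^0\sqcup W_D^1$.

**Theorem 2** (Mukamel [Mu, Theorem 1.2]). *Let $D\ge9$ with $D\equiv1\pmod 8$. If $D=f^2$ with $f>0$, every orbifold point has spin $(f+1)/2 \bmod 2$. Otherwise $e_2(W_D^0)=e_2(W_D^1)=\frac14\tilde h(-4D)$.*

### Previous work

Together with [Mc2] and Bainbridge's Euler characteristic formula [Ba], these theorems determine the topology of $W_D$. Hubert and Lelièvre [HL] had earlier studied the case where $D$ is the square of a prime. Torres-Teigell and Zachhuber [TZ] proved analogues for Prym curves. Jeffreys and Matheus [JM] use Mukamel's count and extend it to other loci.

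The only proof of Theorem 1 that I know of is the original one [Mu, §§2–4, arXiv numbering]. Its steps are:

1. Use the classification of automorphisms in genus two to construct the moduli space of curves with a dihedral action of order eight. Identify it with an open subset of $Y_0(2)$ by means of an elliptic quotient $E$.
2. Present the polarized Jacobian as a quotient of $E\times E$.
3. Relate orbifold points to complex multiplication by quartic orders.
4. Transport the endomorphism ring through the isogeny to $\operatorname{End}(E\times E)\otimes\mathbb Q$.
5. Determine the module $E[4]$, using the invertibility of proper ideals.
6. Find the real order by a case-by-case computation on the $4$-torsion.

### What is new

The theorems are Mukamel's, and the contribution here is a simpler proof. I keep his idea of counting elliptic quotients with a marked point of order two. Step 1 is reduced to two normal forms. Steps 2–6 are replaced by a homology basis (Lemma 4) and one $2\times2$ calculation (Proposition 6), which gives

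$$D=\frac{4(4AC-B^2)}{\gcd(4,\,B,\,A-C)^2}$$

in terms of the quadratic relation $(A,B,C)$ between two periods of $E$. This formula carries the same information as Mukamel's table of orders and his "pinwheel prototypes". He derives both from step 2, whereas here the formula comes directly from the definition of $W_D$.

The proof of Theorem 1 uses only basic Riemann surface theory, the Weierstrass form and uniformization of elliptic curves, and the definition of $h(-N)$ by binary quadratic forms. It needs no isogenies of abelian surfaces, ideal theory, Hilbert modular surfaces or Torelli theorem.

Three older ideas also appear. The elliptic substitution in Lemma 5 goes back to Legendre and Jacobi. Reading self-adjoint endomorphisms as relations among periods goes back to Humbert. That one eigenform suffices in genus two is an observation of McMullen [Mc1]. What is needed of each is proved below.

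## 2. Real multiplication

Put $H=H_1(X,\mathbb Z)$, and regard each holomorphic form $\theta\in\Omega(X)$ as its period map $\theta:H\to\mathbb C$. An endomorphism of the Jacobian is an additive map $T:H\to H$ such that $\theta\circ T\in\Omega(X)$ for all $\theta\in\Omega(X)$. *Real multiplication by $\mathcal O_D$* is a faithful action of $\mathcal O_D$ by such endomorphisms which is self-adjoint for the intersection form and does not extend to a larger order in $\mathcal O_D\otimes\mathbb Q$.

Let $R=R(X,\omega)$ be the set of all self-adjoint endomorphisms having $\omega$ as an eigenform. The wedge product of forms is dual to the intersection form, so each $T\in R$ is Hermitian for the inner product $\frac i2\int\theta\wedge\overline{\theta'}$ on $\Omega(X)$. It therefore acts by real scalars on the two lines $\mathbb C\omega$ and $\omega^\perp$. This has two consequences.

* $R$ is a discrete subring of $\mathbb R\times\mathbb R$, so it is either $\mathbb Z$ or a quadratic order. It contains every endomorphism lying in $R\otimes\mathbb Q$. Hence, when $\omega$ has a double zero, $(X,[\omega])\in W_D$ if and only if $R\cong\mathcal O_D$.
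* $R$ commutes with every automorphism of $X$ preserving $\mathbb C\omega$, since such an automorphism also preserves $\omega^\perp$.

## 3. Proof of Theorem 1

### 3.1. The symmetric curves

For $t\in\mathbb C\setminus\{\pm2\}$ put

$$X_t:\ y^2=x(x^4-tx^2+1),\qquad \omega=\frac{dx}{y},\qquad R_t=R(X_t,\omega).$$

**Lemma 3.** *Let $D>8$. The orbifold points of $W_D$ all have order two. They are the pairs $(X_t,[\omega])$ with $R_t\cong\mathcal O_D$, and each arises from exactly two values of $t$.*

*Proof.* Any genus two pair with a double zero can be written as $y^2=F(x)$, $\omega=dx/y$, where $F$ is a monic quintic whose roots are distinct and sum to zero. The zero of $\omega$ is at infinity. Isomorphisms between such pairs are therefore the lifts of the maps $x\mapsto\zeta x$ that match the roots.

In particular, the automorphisms of the pair are $(x,y)\mapsto(\zeta x,\pm\zeta^{5/2}y)$, where $\zeta$ runs over the $n$-th roots of unity for some $n$. These roots of unity act freely on the four or five nonzero roots of $F$, so $n\in\{1,2,4,5\}$. Such an automorphism multiplies $\omega^2$ by $\zeta^{-3}$, which is $1$ only for $\zeta=1$. So the orbifold order is $n$.

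If $n=5$, let $\phi(x,y)=(e^{2\pi i/5}x,y)$. If $n=4$, let $\phi(x,y)=(ix,e^{\pi i/4}y)$. The adjoint of $\phi$ on $H$ is $\phi^{-1}$, so $\phi+\phi^{-1}\in R$. Its eigenvalues on $dx/y$ and $x\,dx/y$ are $(-1\pm\sqrt5)/2$ in the first case and $\pm\sqrt2$ in the second. It thus generates the maximal order $\mathcal O_5$ or $\mathcal O_8$, which is impossible for $D>8$.

If $n=2$, rescaling $x$ gives $F=x(x^4-tx^2+1)$. The remaining rescalings have $\zeta^4=1$ and replace $t$ by $\pm t$. Conversely, every $X_t$ has $n$ even, and $t=0$ is the excluded case $n=4$. ∎

### 3.2. A basis of homology

The curve $X_t$ has automorphisms

$$J(x,y)=(-x,iy),\qquad r(x,y)=(1/x,\ y/x^3).$$

They satisfy $r^2=1$, $rJ=J^{-1}r$, $J^*\omega=i\omega$ and $r^*\omega=-x\,dx/y$. The map $J^2$ is the hyperelliptic involution, which acts as $-1$ on $H$. So $H$ is a $\mathbb Z[i]$-module with $i$ acting as $J$. The period map $\omega:H\to\mathbb C$ is $\mathbb Z[i]$-linear, and $r$ is antilinear.

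Write the four distinct roots of $x^4-tx^2+1$ as $\pm s,\pm1/s$, with $|s|\le1$. Let $a$ be the simple closed curve lying over the straight segment $[0,s]$, with either orientation. Let $b=ra$.

**Lemma 4.** *The set $a\cup Ja$ is disjoint from its image under $r$. Moreover $H=\mathbb Z[i]a\oplus\mathbb Z[i]b$, with intersection form*

$$(za+wb)\cdot(z'a+w'b)=\operatorname{Im}(\bar zz'-\bar ww').\tag{1}$$

*Proof.* The set $a\cup Ja$ lies over $[-s,s]$. This segment is disjoint from its image under $x\mapsto1/x$, because a common point would have modulus one and would force $s=\pm1/s$. So $a$ and $Ja$ are disjoint from $b$ and $Jb$.

The curves $a$ and $Ja$ meet only at $(0,0)$. There $a$ is smooth, and $J$ multiplies the local coordinate $y$ by $i$. Hence $a\cdot Ja=1$, and applying $r$ gives $b\cdot Jb=-1$. This proves (1). The four classes $a,Ja,b,Jb$ have a unimodular intersection matrix, so they form a basis of $H\cong\mathbb Z^4$. ∎

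Put $\alpha=\omega(a)$ and $\beta=\omega(b)$.

### 3.3. The elliptic quotient

The functions $u=(x+1)^2/x$ and $v=(x+1)y/x^2$ are $r$-invariant. They define the degree two quotient map $\pi$ from $X_t$ to the elliptic curve

$$E_t:\ v^2=u(u^2-4u+2-t),$$

whose origin we take at infinity. Direct substitution gives

$$\pi^*(-du/v)=(1-x)\,dx/y=\omega+r^*\omega.$$

Identify $E_t$ with $\mathbb C/\Lambda$ by integrating $-du/v$. Let $P\in E_t$ be the point $u=v=0$, which has order two.

**Lemma 5.**

(a) *The map $t\mapsto(E_t,P)$ is a bijection from $\mathbb C\setminus\{\pm2\}$ onto the set of isomorphism classes of elliptic curves with a point of order two, with one class omitted. The omitted pair is the only one with an automorphism other than $\pm1$.*

(b) *The lattice $\Lambda$ has the positively oriented basis*

$$\lambda_1=\alpha+\beta,\qquad\lambda_2=i(\alpha-\beta),$$

*and $P=(\lambda_1+\lambda_2)/2$.*

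*Proof.* (a) Every pair has a model $v^2=u(u^2+\mu u+\nu)$ with marked point $(0,0)$ and $\nu(\mu^2-4\nu)\ne0$. The isomorphisms between models are $(u,v)\mapsto(\kappa^2u,\kappa^3v)$, and they send $(\mu,\nu)$ to $(\kappa^2\mu,\kappa^4\nu)$. So the models with $\mu=0$ form one class, the only one with extra automorphisms. Every other class has exactly one model with $\mu=-4$, and then $\nu=2-t$ with $t\ne\pm2$.

(b) By Lemma 4, $\pi$ is injective near $a\cup Ja$. Hence $\pi a\cdot\pi Ja=1$, so these two loops form a positive basis of $H_1(E_t,\mathbb Z)$. Their periods are $\omega(a)+\omega(ra)=\lambda_1$ and $\omega(Ja)+\omega(rJa)=\lambda_2$.

The point $(0,0)\in X_t$ maps to the origin. The hyperelliptic involution negates holomorphic forms and exchanges the two arcs of $a$ from $(0,0)$ to $(s,0)$. So each arc contributes half the period, and $\pi(s,0)=\lambda_1/2$. Likewise $\pi(-s,0)=\lambda_2/2$. Neither point has $u=0$, because $s\ne\pm1$. So $P$ is the third point of order two. ∎

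### 3.4. The discriminant

**Proposition 6.** *If $\lambda_1/\lambda_2$ is not quadratic over $\mathbb Q$, then $R_t=\mathbb Z$. Otherwise write*

$$A\lambda_1^2+B\lambda_1\lambda_2+C\lambda_2^2=0$$

*with integers satisfying $\gcd(A,B,C)=1$ and $A>0$. Then $R_t\cong\mathcal O_D$, where*

$$D=4N/g^2,\qquad N=4AC-B^2,\qquad g=\gcd(4,B,A-C).$$

*Proof.* By §2, the elements of $R_t$ are $\mathbb Z[i]$-linear. By (1), a $\mathbb Z[i]$-linear map $T$ is self-adjoint exactly when it is self-adjoint for the Hermitian form $\bar zz'-\bar ww'$. This means that

$$Ta=(j+k)a+\gamma b,\qquad Tb=-\bar\gamma a+jb,\qquad \gamma=\ell+im,\tag{2}$$

with $j,k,\ell,m\in\mathbb Z$. The characteristic polynomial of this $2\times2$ matrix has discriminant $k^2-4|\gamma|^2$.

Since $r$ is antilinear and exchanges $a$ and $b$, we have $rTr=(2j+k)-T$. So if $\omega\circ T$ is a multiple of $\omega$, then $(r^*\omega)\circ T$ is a multiple of $r^*\omega$. These two forms span $\Omega(X_t)$, so $T$ is then an endomorphism of the Jacobian.

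Thus $T\in R_t$ if and only if $\omega\circ T$ is a multiple of $\omega$. This condition says $\beta\,\omega(Ta)=\alpha\,\omega(Tb)$, that is,

$$\bar\gamma\alpha^2+k\alpha\beta+\gamma\beta^2=0.$$

Substituting $2\alpha=\lambda_1-i\lambda_2$ and $2\beta=\lambda_1+i\lambda_2$ turns this into

$$(k+2\ell)\lambda_1^2-4m\,\lambda_1\lambda_2+(k-2\ell)\lambda_2^2=0.\tag{3}$$

The map $(k,\ell,m)\mapsto(A',B',C')=(k+2\ell,-4m,k-2\ell)$ is a bijection from $\mathbb Z^3$ onto the integer triples with $4\mid B'$ and $4\mid A'-C'$. It satisfies

$$4A'C'-B'^2=4(k^2-4|\gamma|^2).$$

So $R_t/\mathbb Z$ is the group of integer quadratic relations between $\lambda_1$ and $\lambda_2$ that obey these two congruences.

If $\lambda_1/\lambda_2$ is not quadratic, this group is zero. Otherwise, since $\lambda_1/\lambda_2$ is not real, the integer relations are the multiples of $(A,B,C)$. Those obeying the congruences are generated by $\frac4g(A,B,C)$. Hence $R_t=\mathbb Z[T]$ for a corresponding $T$, and its discriminant is $\frac14(4/g)^2N$. ∎

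### 3.5. The count

Say that $E=\mathbb C/\Lambda$ has *discriminant $-N$* if a positive multiple $Q$ of $|z|^2$ is a primitive integral quadratic form of discriminant $-N$ on $\Lambda$. Up to isomorphism, these curves correspond to the $\mathrm{SL}_2(\mathbb Z)$-classes of primitive positive forms of discriminant $-N$. So there are $h(-N)$ of them. Each has $|\mathcal O_{-N}^\times|$ automorphisms: six for $N=3$, four for $N=4$, and two otherwise.

Such a $Q$ exists exactly when a basis $\lambda_1,\lambda_2$ satisfies a relation $(A,B,C)$ as in Proposition 6. In that case

$$Q(n_1\lambda_1+n_2\lambda_2)=Cn_1^2-Bn_1n_2+An_2^2,\tag{4}$$

so the two meanings of $N$ agree.

Fix such an $E$. For each of its three points $P$ of order two, we compute $g$ in any basis with $P=(\lambda_1+\lambda_2)/2$.

If $N$ is odd, then $B$ is odd, so $g=1$ for all three points.

If $N$ is even, then $B$ is even, so $Q\bmod2$ is a nonzero linear form on $\Lambda/2\Lambda$. Its value at $\lambda_1+\lambda_2$ is $A-C \bmod 2$. For two of the three points this value is odd, and $g=1$. For the third point, $A$ and $C$ are both odd, so $g$ is $2$ or $4$. Since $N/4=AC-(B/2)^2$, we have $g=4$ exactly when $N/4\equiv1\pmod4$.

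Proposition 6 now gives the following values.

| $N$ | $D$ for the three points $P$ |
|---|---|
| $3 \bmod 4$ | $4N,\ 4N,\ 4N$ |
| $0,8,12 \bmod 16$ | $4N,\ 4N,\ N$ |
| $4 \bmod 16$ | $4N,\ 4N,\ N/4$ |

For even $N$, the third point is determined by $Q$, so it is fixed by $\operatorname{Aut}E$. The pair omitted in Lemma 5(a) is therefore the square torus ($N=4$) with its third point. Its entry in the table is $1$, so it plays no role for $D>8$. In all other cases $P$ has trivial stabilizer in $\operatorname{Aut}(E)/\{\pm1\}$.

It follows that if $D>8$ occurs $d$ times in the row for $N$, then the curves of discriminant $-N$ account for exactly $d\,\tilde h(-N)$ parameters $t$ with $R_t\cong\mathcal O_D$. The occurrences are:

* $D\equiv1\pmod4$: once for $N=4D$.
* $D\equiv0\pmod{16}$: once for $N=D$, and twice for $N=D/4$.
* $D\equiv4\pmod{16}$: never.
* $D\equiv8\pmod{16}$: once for $N=D$.
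* $D\equiv12\pmod{16}$: once for $N=D$, and three times for $N=D/4$.

By Lemma 3, $e_2(W_D)$ is half the number of parameters. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We recall the definition of spin [Mc2; Mu, §5]. The form $\omega$ determines a function $q:H/2H\to\mathbb Z/2$ with

$$q(c+c')=q(c)+q(c')+c\cdot c'.$$

For a smooth simple loop $c$ avoiding the zero of $\omega$, the value $q(c)$ is one plus the winding number of $\omega(\dot c)$ about $0$. The Arf invariant of $q$ on a subspace with symplectic basis $a_i,b_i$ is $\sum q(a_i)q(b_i)$.

Let $D\equiv1\pmod 8$, and let $f$ be the conductor of $\mathcal O_D$, so that $D=f^2$ when $D$ is a square. Let $S\in R$ be the element acting by $\sqrt D$ on $\omega$ and by $-\sqrt D$ on $\omega^\perp$. The *spin* $\epsilon$ is the Arf invariant of $q$ on the image $V$ of $U=(f+S)/2$ in $H/2H$.

**Lemma 7.** *If $R_t\cong\mathcal O_D$ with $D\equiv1\pmod8$, then $\epsilon\equiv(f+A)/2\pmod 2$, with $A$ as in Proposition 6.*

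*Proof.* We first compute $q$. Let $c$ be a smooth loop lying over an arc that joins two finite branch points and avoids the others. The hyperelliptic involution reverses $c$ and negates $\omega$. So $\omega(\dot c)$ retraces its path on the second half of $c$, and $q(c)=1$. In particular $q(a)=q(Ja)=1$.

Take such a $c$ over an arc from $-s$ to $-1/s$ that is disjoint from the arcs under $a$ and $b$. Then $a,b,c$ bound a pair of pants, so $q(b)=q(a)+q(c)=0$. Since $J$ preserves $q$, also $q(Jb)=0$. Thus $q$ has Arf invariant $1$ on $H/2H$.

Next we find $S$. Since $D$ is odd, $g=4$. So $(A,B,C)=(k+2\ell,-4m,k-2\ell)$ and $D=k^2-4|\gamma|^2$. Here $k>2|\gamma|$ because $A$, $C$ and $D$ are positive, and $\ell\equiv m\pmod2$ because $D\equiv 1\pmod 8$. For $T$ as in (2), the traceless element $2T-(2j+k)$ acts on $\omega$ by the real number $k+2\gamma\beta/\alpha$. This number is positive, since $|\alpha|^2-|\beta|^2=\operatorname{Im}(\bar\lambda_1\lambda_2)>0$. So this element is $S$, and

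$$Ua=\delta a+\gamma b,\qquad\delta=(f+k)/2.$$

We have $U^2-fU+(f^2-D)/4=0$, so $U$ is a self-adjoint idempotent modulo $2$. It is neither $0$ nor $1$ modulo $2$, since otherwise $U/2$ or $(U-1)/2$ would lie in $R_t=\mathbb Z[U]$. Hence $V$ and $V^\perp=\operatorname{im}(1+U)$ are complementary $J$-invariant symplectic planes.

The class $e=a+\gamma b$ lies in $V$ if $\delta$ is odd, and in $V^\perp$ if $\delta$ is even. The number $e\cdot Je=1-|\gamma|^2$ is odd, so $e,Je$ is a symplectic basis of that plane. Its Arf invariant is

$$q(e)q(Je)=q(e)=1+\ell m\equiv1+\ell \pmod 2.$$

The Arf invariants of $V$ and $V^\perp$ sum to $1$. In both cases, therefore, $\epsilon\equiv\delta+\ell=(f+A)/2$. ∎

We finish, as Mukamel does, with a genus character. We use three classical facts about primitive positive forms of discriminant $-4D$ [Co, §§2–3]:

* Their classes form a group under composition, and the composite of two forms represents the products of their values.
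* Each form primitively represents an integer prime to $2D$.
* A positive integer $n$ prime to $2D$ is primitively represented by some form if and only if $-D$ is a square modulo $n$.

By §3.5, the parameters $t$ with $R_t\cong\mathcal O_D$ correspond bijectively to the classes of these forms $Q$. By (4) and $g=4$, we have $Q\equiv A(n_1^2+n_2^2)\pmod4$. So every odd value of $Q$ is congruent to $A$ modulo $4$. Hence $\chi(Q)=A\bmod4$ is a homomorphism from the class group to $(\mathbb Z/4)^\times$.

Suppose $D=f^2$, and let $Q$ primitively represent an integer $n$ prime to $2D$. Then $-1$ is a square modulo $n$, so $n\equiv1\pmod 4$. Thus $\chi$ is trivial, and Lemma 7 gives $\epsilon\equiv(f+1)/2$ at every orbifold point.

Suppose $D$ is not a square. By Dirichlet's theorem there is a prime $p\equiv3\pmod4$ with Jacobi symbol $\left(\frac pD\right)=-1$. Quadratic reciprocity gives $\left(\frac{-D}p\right)=1$, so some form represents $p$. Thus $\chi$ is onto and takes its two values equally often. By Lemmas 3 and 7, each spin occurs at exactly half of the $\frac12\tilde h(-4D)$ orbifold points. ∎
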